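\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the detection of cardiac ischemias of arbitrary shape:\\ a sharp asymptotic formula and a size estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study how an ischemic region $\om$, in which the conductivity is altered and the ionic current is switched off, affects measurements of the cardiac electric potential. In the first part we prove an asymptotic formula whose remainder is bounded by $C|\om|^{4/3}$, and we show that the exponent $4/3$ is optimal. The formula holds for every measurable set $\om$, which may reach the boundary of the heart, and it covers both the monodomain model and the bidomain model coupled with the torso. The formulas known so far concern the monodomain model and interior inclusions, hold along a subsequence, and have remainder $o(|\om|)$. In the second part we consider the monodomain equation with a stimulus applied away from the ischemic zone. We prove that the perturbation of one measurement, on a boundary patch away from that zone, is bounded above and below by multiples of $|\om|$. Here $\om$ need not be small or regular.
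\end{abstract}

\section{Introduction}

Ischemic myocardium conducts poorly and loses its excitability. It therefore distorts the activation wave, and one may hope to find it from potentials recorded on the surface of the heart or, less invasively, on the surface of the body. Reconstruction methods based on the topological gradient rest on a formula for the leading part of this distortion when the ischemic region $\om$ has small volume.

For the linear conductivity equation such a formula, valid for sets of any shape, is due to Capdeboscq and Vogelius \cite{CV}. Capdeboscq and Ong \cite{CO} extended it to unbounded contrasts. For inclusions of small diameter, expansions of higher order are known \cite{AK}. In electrophysiology, a stationary semilinear model was treated in \cite{BCMP}. Beretta, Cavaterra, Cerutti, Manzoni and Ratti \cite[Theorem 5.1]{S} then obtained the formula for the time-dependent monodomain equation, and Beretta, Cavaterra and Ratti \cite{BCR} added anisotropy and a recovery variable. To our knowledge, \cite{BCR} is the most general result of this kind. In \cite{S,BCR} the heart is insulated, the inclusions stay away from its boundary, a subsequence is extracted, and the remainder is $o(|\om|)$. The coupling with the torso, the removal of the restrictions on the size and position of $\om$, and the estimation of its size are listed as open in \cite{S}.

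Here we address these questions. Our results are the following.
\begin{enumerate}
\item The asymptotic formula holds for each measurable subset $\om$ of the heart, with remainder $C|\om|^{4/3}$ and with $C$ independent of $\om$ (Theorem \ref{main}). This is true for the monodomain model and for the bidomain model coupled with the torso, with recovery variables in both cases.
\item The exponent $4/3$ is optimal, already under the hypotheses of \cite{S} (Theorem \ref{sharp}). Without recovery variables we also identify the next term, which leaves a remainder $O(|\om|^{5/3})$ (Proposition \ref{second}).
\item For the equation of \cite{S}, if the tissue is initially at rest near a compact set $K$ with connected complement, then
\[
C^{-1}|\om|\le \|u^\om-u\|_{L^2(\Gamma\times(0,T))}\le C|\om|\qquad\text{for all measurable }\om\subset K
\]
(Theorem \ref{size}). Here $u^\om$ and $u$ are the potentials with and without the ischemia, $T>0$ is arbitrary, and $\Gamma$ is any boundary patch away from $K$.
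\end{enumerate}
The main step toward the first result is to subtract a static corrector from the perturbation before making the energy estimate. What is left is of order $|\om|^{5/6}$ in the energy norm. No maximum principle is used, and this makes the bidomain model accessible. The duality estimate for the corrector and the use of products as test functions come from \cite{CV}.

Size estimates from one measurement are classical for linear elliptic equations \cite{KSS,ARS}. Bounds for linear heat conduction driven by a boundary flux are given in \cite{Th}. For the monodomain model, uniqueness of perfectly insulating regions is proved in \cite{ABFPV}, but we know of no size estimate. Our proof combines the monotonicity identity of \cite{KSS,ARS} with a Laplace transform with large parameter. The latter device, and the use of initial data supported away from the inclusion, are borrowed from the enclosure method \cite{IK,Ik}. The additional work lies in the nonlinear terms, which we control by Harnack's inequality, uniformly in $\om$.

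In Section 2 we present the models, and in Section 3 their well-posedness. Section 4 contains the energy estimates. The asymptotic formula and its optimality are the subject of Section 5, and the size estimate is proved in Section 6. Section 7 collects some open questions. Two regularity statements are proved in the Appendix.

\section{The monodomain and the heart--torso models}

Let the bounded domain $\Omega\subset\R^3$ represent the heart, and set $Q=\Omega\times(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the product of $L^2(\Omega)$. The unknown is a list $U=(U_1,\dots,U_m)$ of potentials, with $U_l$ defined on a domain $\Omega_l$. The transmembrane potential is $u=\pi U$. We consider two cases.
\begin{itemize}
\item[(M)] \emph{Monodomain model.} Here $m=1$, $\Omega_1=\Omega$, $\pi U=U_1$ and $V=H^1(\Omega)$.
\item[(B)] \emph{Bidomain model with torso.} Here $m=2$, $\Omega_1=\Omega$, and the body $\Omega_2\supset\overline\Omega$ is a bounded Lipschitz domain. The function $U_1$ is the intracellular potential, and $U_2$ is the extracellular potential continued into the torso. We set
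\[
\pi U=U_1-U_2|_\Omega,\qquad V=\Big\{U\in H^1(\Omega_1)\times H^1(\Omega_2):\ \int_{\Omega_2}U_2=0\Big\}.
\]
\end{itemize}
The healthy conductivities $\sigma_0^l$ on $\Omega_l$ and the ischemic ones $\sigma_1^l$ on $\Omega$ are bounded, measurable, symmetric and uniformly elliptic matrix fields. Given a measurable set $\om\subset\Omega$, let $\sigma^l_\om=\sigma_1^l$ in $\om$ and $\sigma_\om^l=\sigma_0^l$ elsewhere. Define
\[
a_\om(U,\Theta)=\sum_l\int_{\Omega_l}\sigma_\om^l\nabla U_l\cdot\nabla\Theta_l,\qquad DU=(\nabla U_1,\dots,\nabla U_m)|_\Omega,\qquad \ts=\operatorname{diag}(\sigma_0^l-\sigma_1^l).
\]
We write $a_0$ for $a_\emptyset$, so that $a_0(U,\Theta)-a_\om(U,\Theta)=\int_\om\ts DU\cdot D\Theta$. By Poincar\'e's inequality, $a_\om(U,U)+\|\pi U\|_2^2$ is equivalent to $\|U\|_V^2$, uniformly in $\om$.

The perturbed problem is to find $U^\om$, with $u^\om=\pi U^\om$, and recovery variables $y^\om$ with values in $\R^n$, such that
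\begin{equation}\label{P}
\begin{cases}
(\partial_tu^\om,\pi\Theta)+a_\om(U^\om,\Theta)+\big(\chi_{\Omega\setminus\om}f(u^\om,y^\om),\pi\Theta\big)=(I,\pi\Theta)\quad\forall\,\Theta\in V,\\
\partial_ty^\om+g(u^\om,y^\om)=0,\\
u^\om(0)=u_0,\quad y^\om(0)=y_0.
\end{cases}
\end{equation}
Here $I$ is an applied current. In case (B) this is the usual weak formulation \cite{BFGZ}: no intracellular current leaves the heart, the extracellular potential and current are continuous across $\partial\Omega$, and the body is insulated. The \emph{background} solution, corresponding to $\om=\emptyset$, is denoted by $U,u,y$. We make the following assumptions.
\begin{itemize}
\item[(H1)] In case (M), $\partial\Omega\in C^{2+\alpha}$ and $\sigma_0\in C^{1+\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$. In case (B), $\partial\Omega$ is smooth, $\sigma_0^1$ and $\sigma_0^2|_\Omega$ are smooth on $\overline\Omega$, and near $\partial\Omega$ the torso conductivity is smooth up to $\partial\Omega$.
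\item[(H2)] $f(u,y)=f_0(u)+f_1(u,y)$, where $f_0$ is zero or a cubic polynomial with positive leading coefficient, and $f_1,g$ are $C^2$ with bounded first and second derivatives. Moreover $u_0\in H^1(\Omega)$, $y_0\in L^\infty(\Omega)$ and $I\in L^2(Q)$.
\end{itemize}
The model of \cite{S} is case (M) with $I=0$, no recovery variable, constant conductivities $k_0>k_1>0$, and
\begin{equation}\label{cubic}
f(u)=A^2(u-u_1)(u-u_2)(u-u_3),\qquad u_1<u_2<u_3 .
\end{equation}
Assumption (H2) also covers the FitzHugh--Nagumo model. In case (M) it covers the Aliev--Panfilov model of \cite{BCR}, after $f$ and $g$ are cut off outside the invariant rectangle. That rectangle is invariant for every measurable $\om$, as one sees by testing \eqref{P} with the difference between $(u^\om,y^\om)$ and its projection on the rectangle.

Throughout the paper, $C$ and $c$ are positive constants that do not depend on $\om$.

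\section{Well posedness of the direct problem}

\subsection{The perturbed problem}

\begin{proposition}\label{wp}
Assume (H2). Then \eqref{P} has a unique solution with $U^\om\in L^\infty(0,T;V)$ and $u^\om,y^\om\in H^1(0,T;L^2(\Omega))$. Moreover,
\begin{equation}\label{H1bound}
\|u^\om\|_{L^\infty(0,T;H^1(\Omega))}\le C .
\end{equation}
\end{proposition}

\begin{proof}
We eliminate the elliptic part as in \cite{CFS,BFGZ}. For $v\in H^1(\Omega)$, let $E_\om v$ minimize $a_\om(U,U)$ under the constraint $\pi U=v$. The form $\bar a_\om(v,v')=a_\om(E_\om v,E_\om v')$ is symmetric, and $\bar a_\om(v,v)$ is uniformly equivalent to $\|\nabla v\|_2^2$. Let $\cA_\om$ be the associated self-adjoint operator in $L^2(\Omega)$. The first line of \eqref{P} says that $U^\om=E_\om u^\om$ and
\[
\partial_tu^\om+\cA_\om u^\om+\chi_{\Omega\setminus\om}f(u^\om,y^\om)=I .
\]
Let $F_0$ be a primitive of $f_0$. For large $\lambda$, the functional $\frac12\bar a_\om(v,v)+\int_{\Omega\setminus\om}F_0(v)+\lambda\|v\|_2^2$ is convex and lower semicontinuous on $L^2(\Omega)$, with domain $H^1(\Omega)$. The system is a globally Lipschitz perturbation of its gradient flow, so existence and uniqueness follow from \cite[Chapter III]{Br}. Testing with $(u^\om,y^\om)$ gives a uniform bound in $L^\infty(0,T;L^2)$. Testing next with $\partial_tu^\om$, and using $F_0\ge -C$, gives \eqref{H1bound}.
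\end{proof}

\subsection{Regularity of the background problem}

Only the healthy solution has to be regular. We require
\begin{itemize}
\item[(H3)] $u\in L^\infty(Q)$ and $DU\in L^2(0,T;W^{1,\infty}(\Omega))\cap W^{1,1}(0,T;L^\infty(\Omega))$.
\end{itemize}
Then $y$ is bounded as well. Write $\cA=\cA_\emptyset$. The next statement is proved in the Appendix.

\begin{proposition}\label{reg}
Assume (H1) and (H2). Then (H3) holds in each of the following situations.
\begin{itemize}
\item[(i)] Case (M), with $I=0$ and $u\in C^{2+\alpha,1+\alpha/2}(\overline Q)$.
\item[(ii)] Case (B), with $f,g,I$ smooth, $y_0\in H^2(\Omega)$, $u_0\in D(\cA)$ and $I(0)-\cA u_0-f(u_0,y_0)\in D(\cA)$.
\end{itemize}
\end{proposition}

The regularity required in (i) is established in \cite[Theorem 3.1]{S} and in \cite[Section 2]{BCR} under the hypotheses of those papers. The conditions on the data in (ii) hold, for instance, if $u_0,y_0$ are constant and $I(0)=0$. This is the case of a heart at rest which is then stimulated.

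We shall use the following consequence of (H1) and of the regularity theory for Neumann and transmission problems \cite[Chapter 4]{McL}. If $v\in H^1(\Omega_l)$ solves $-\dv(\sigma_0^l\nabla v)=F$, with zero conormal derivative on $\partial\Omega$ when $l=1$, then
\begin{equation}\label{ell}
\|\nabla v\|_{H^{j+1}(\Omega)}\le C\big(\|F\|_{H^j(\Omega)}+\|F\|_{L^2(\Omega_l)}+\|\nabla v\|_{L^2(\Omega_l)}\big)
\end{equation}
for $j=0$. In case (B), \eqref{ell} also holds for $j=1,2$, provided $F$ vanishes outside $\Omega$.

\section{Energy estimates for $U^\om-U$}

For $G\in L^2(\om;\R^{3m})$ we define the static corrector $RG\in V$ by
\begin{equation}\label{R}
a_\om(RG,\Theta)=\int_\om\ts G\cdot D\Theta\quad\forall\,\Theta\in V,\qquad \int_{\Omega_l}(RG)_l=0\quad(l=1,\dots,m).
\end{equation}
These are $m$ uncoupled linear Neumann problems.

\begin{proposition}\label{corr}
Under (H1),
\[
\|RG\|_V\le C\|G\|_{L^2(\om)},\qquad \|(RG)_l\|_{L^2(\Omega_l)}\le C|\om|^{1/3}\|G\|_{L^2(\om)} .
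\]
\end{proposition}

\begin{proof}
The first bound follows by taking $\Theta=RG$. For the second, fix $l$, drop it from the notation, and put $\xi=RG$. Let $v$ solve $-\dv(\sigma_0\nabla v)=\xi$ in $\Omega_l$ with zero conormal derivative. By \eqref{ell} and Sobolev's inequality, $\|\nabla v\|_6\le C\|\xi\|_{L^2(\Omega_l)}$. Hence
\[
\|\xi\|^2_{L^2(\Omega_l)}=\int_{\Omega_l}\sigma_0\nabla v\cdot\nabla\xi=\int_\om\ts(G+\nabla\xi)\cdot\nabla v\le C\|G\|_{L^2(\om)}|\om|^{1/3}\|\xi\|_{L^2(\Omega_l)}.\qedhere
\]
\end{proof}

Set
\[
W=U^\om-U,\quad w=\pi W,\quad \eta=y^\om-y,\qquad Z=W-R(DU),\quad z=\pi Z,\quad r=\pi R(DU),
\]
so that $w=r+z$. We abbreviate $f=f(u,y)$ and $f^\om=f(u^\om,y^\om)$, and likewise for $g$. Derivatives of $f$ and $g$ are evaluated at $(u,y)$.

\begin{proposition}\label{energy}
Assume (H1)--(H3). Then
\begin{align}
\|Z\|_{L^2(0,T;V)}+\|w\|_{L^\infty(0,T;L^2)}+\|\eta\|_{L^\infty(0,T;L^2)}&\le C|\om|^{5/6},\label{e1}\\
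\|W\|_{L^2(0,T;V)}+\|\eta\|_{L^\infty(0,T;L^6)}&\le C|\om|^{1/2}.\label{e2}
\end{align}
\end{proposition}

\begin{proof}
By (H3), $DU$ is bounded on $Q$. Proposition \ref{corr} then gives, for a.e.\ $t$,
\begin{equation}\label{rb}
\|R(DU)\|_V\le C|\om|^{1/2},\qquad\|r\|_2\le C|\om|^{5/6},\qquad\|\partial_tr\|_2\le C|\om|^{5/6}\|\partial_tDU\|_\infty .
\end{equation}
Subtract the background equation from \eqref{P}. By \eqref{R}, the source $\int_\om\ts DU\cdot D\Theta$ cancels, and
\begin{equation}\label{Zeq}
(\partial_tw,\pi\Theta)+a_\om(Z,\Theta)+\big(\chi_{\Omega\setminus\om}(f^\om-f),\pi\Theta\big)=\int_\om f\,\pi\Theta .
\end{equation}
We take $\Theta=Z$. Since $f_0'$ is bounded below and $u$ is bounded,
\[
-\big(f_0(u+r+z)-f_0(u+r)\big)z\le Cz^2,\qquad |f_0(u+r)-f_0(u)|\le C(|r|+|r|^3).
\]
As $f_1$ is Lipschitz, it follows that
\[
-(f^\om-f)z\le C(z^2+|\eta|^2+r^2+r^6).
\]
By \eqref{rb}, $\int_\Omega(r^2+r^6)\le C|\om|^{5/3}$. Furthermore,
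\[
\Big|\int_\om fz\Big|\le C|\om|^{5/6}\|z\|_6\le C|\om|^{5/6}\|Z\|_V,\qquad |(\partial_tr,z)|\le C\|\partial_tDU\|_\infty\big(|\om|^{5/3}+\|z\|_2^2\big).
\]
Finally, $|\partial_t\eta|\le C(|w|+|\eta|)$ pointwise. Altogether,
\[
\frac{d}{dt}\big(\|z\|_2^2+\|\eta\|_2^2\big)+c\|Z\|_V^2\le C\big(1+\|\partial_tDU\|_\infty\big)\big(\|z\|_2^2+\|\eta\|_2^2+|\om|^{5/3}\big).
\]
We have $\eta(0)=0$ and $z(0)=-r(0)$, so Gronwall's lemma and \eqref{rb} yield \eqref{e1}. The bound for $W$ in \eqref{e2} follows from \eqref{e1} and \eqref{rb}. The bound for $\eta$ follows from $|\eta(x,t)|\le C\int_0^t|w(x,s)|\,ds$.
\end{proof}

For comparison, \cite{S,BCR} bound $\|w\|_{L^2(Q)}$ by $C|\om|^{7/10}$.

\section{The asymptotic formula}

A measurement is described by a functional $\ell\in L^2(0,T;V')$. The main example is
\begin{equation}\label{meas}
\langle\ell,\Theta\rangle=\int_{\partial\Omega_m}h\,\Theta_m .
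\end{equation}
In case (B) we then require $\int_{\partial\Omega_2}h=0$, since only differences of potential can be recorded on the body. An \emph{adjoint state} for $\ell$ is a pair $(\Phi,\psi)$ with $\Phi\in L^2(0,T;V)$, $\varphi:=\pi\Phi\in H^1(0,T;H^1(\Omega)')$, $\psi\in H^1(0,T;L^2(\Omega))$ and
\begin{equation}\label{adj}
\begin{cases}
-\langle\partial_t\varphi,\pi\Theta\rangle+a_0(\Phi,\Theta)+(f_u\varphi+g_u\cdot\psi,\pi\Theta)=\langle\ell,\Theta\rangle\quad\forall\,\Theta\in V,\\
-\partial_t\psi+f_y\varphi+g_y^{T}\psi=0,\\
\varphi(T)=0,\quad\psi(T)=0 .
\end{cases}
\end{equation}
In the model of \cite{S}, this means that $\partial_t\Phi+k_0\Delta\Phi-f'(u)\Phi=0$, $\Phi(T)=0$ and $h=k_0\partial\Phi/\partial n$. We put
\[
\|\Phi\|_\om=\|\Phi\|_{L^2(0,T;V)}+\big\||\varphi|+|D\Phi|\big\|_{L^2(0,T;L^\infty(\om))}.
\]
The \emph{polarization tensor} of $\om$ is the block diagonal matrix field $M_\om(x)$ given by
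\[
M_\om e=e+D(Re),\qquad e\in\R^{3m}.
\]
It depends only on $\om$, the domains and the conductivities, and $\|M_\om\|^2_{L^2(\om)}\le C|\om|$.

\begin{theorem}\label{main}
Assume (H1)--(H3), in case (M) or (B). There is a constant $C$ such that, for every measurable set $\om\subset\Omega$ and every adjoint state with $\|\Phi\|_\om<\infty$,
\begin{equation}\label{formula}
\left|\int_0^T\langle\ell,U^\om-U\rangle-\int_0^T\!\!\int_\om\Big(\ts M_\om DU\cdot D\Phi+f(u,y)\,\varphi\Big)\right|\le C\,\|\Phi\|_\om\,|\om|^{4/3}.
\end{equation}
\end{theorem}

We need two preliminary results. The first, proved in the Appendix, shows that the theorem applies to the measurements \eqref{meas}, with a bound on $\|\Phi\|_\om$ that is uniform in $\om$.

\begin{proposition}\label{adjreg}
Assume (H1)--(H3), and let $\ell$ be given by \eqref{meas} with $h\in L^2(\partial\Omega_m\times(0,T))$. Then \eqref{adj} has a unique solution, and the following bounds hold.
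\begin{itemize}
\item[(i)] In case (M), $\|\Phi\|_\Omega\le C\|h\|_{C^1}$ if $h\in C^1(\partial\Omega\times[0,T])$ and $h(T)=0$. Also, $\|\Phi\|_\om\le C_d\|h\|_{L^2}$ if $\om$ lies at distance at least $d>0$ from the spatial support of $h$.
\item[(ii)] In the situation of Proposition \ref{reg}(ii), $\|\Phi\|_\Omega\le C\|h\|_{H^1(0,T;L^2(\partial\Omega_2))}$ if this norm is finite and $h(T)=0$.
\end{itemize}
\end{proposition}

The second result replaces the nonlocal operator $R$ by the tensor $M_\om$.

\begin{proposition}\label{local}
Assume (H1). For $P\in W^{1,\infty}(\Omega;\R^{3m})$ and $G\in L^\infty(\om;\R^{3m})$,
\[
\Big|\int_\om\ts\big(P+D(RP)-M_\om P\big)\cdot G\Big|\le C|\om|^{4/3}\|P\|_{W^{1,\infty}(\Omega)}\|G\|_{L^\infty(\om)} .
\]
\end{proposition}

\begin{proof}
The components do not interact, so we fix $l$, drop it, and integrate over $\Omega_l$. Extend $P$ to a Lipschitz field on $\Omega_l$. Put $s=\chi_\om\ts$, $\xi=RG$ and $v^j=Re_j$, and sum over repeated $j=1,2,3$. By \eqref{R} and symmetry,
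\[
\int s\nabla(RP)\cdot G=\int\sigma_\om\nabla(RP)\cdot\nabla\xi=\int sP\cdot\nabla\xi .
\]
The quantity to be estimated is therefore $\int sP\cdot\nabla\xi-\int sG\cdot P_j\nabla v^j$. Test the equation for $v^j$ with $P_j\xi$, test the equation for $\xi$ with $P_jv^j$, and subtract. The terms $\int P_j\sigma_\om\nabla v^j\cdot\nabla\xi$ cancel, and we obtain
\[
\int sP\cdot\nabla\xi-\int sG\cdot P_j\nabla v^j=\int\nabla P_j\cdot\Big[\xi\,(\sigma_\om\nabla v^j-se_j)-v^j(\sigma_\om\nabla\xi-sG)\Big].
\]
We may assume $\|G\|_{L^\infty(\om)}=1$. By Proposition \ref{corr}, $\xi$ and $v^j$ are $O(|\om|^{5/6})$ in $L^2$, while the two fields in parentheses are $O(|\om|^{1/2})$ in $L^2$. Since $\frac56+\frac12=\frac43$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Written with the background form, the equations for $W$ and $\eta$ are
\[
(\partial_tw,\pi\Theta)+a_0(W,\Theta)+(f^\om-f,\pi\Theta)=\int_\om\big(\ts DU^\om\cdot D\Theta+f^\om\pi\Theta\big),\qquad\partial_t\eta+g^\om-g=0 .
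\]
Test them with $(\Phi,\psi)$, test \eqref{adj} with $(W,\eta)$, and integrate by parts in time. This gives the exact identity
\begin{equation}\label{id}
\int_0^T\langle\ell,W\rangle=\int_0^T\!\!\int_\om\big(\ts DU^\om\cdot D\Phi+f^\om\varphi\big)-\int_Q\big(N_f\,\varphi+N_g\cdot\psi\big),
\end{equation}
where $N_f=f^\om-f-f_uw-f_y\cdot\eta$ and $N_g=g^\om-g-g_uw-g_y\eta$. With $p=|w|+|\eta|$, assumptions (H2) and (H3) give
\[
|N_f|\le C(p^2+|w|^3),\qquad|N_g|\le Cp^2,\qquad|f^\om-f|\le C(p+|w|^3).
\]
Normalize $\|\Phi\|_\om=1$. Since $|\psi(x,t)|\le C\int_t^T|\varphi(x,s)|\,ds$, both $\varphi$ and $\psi$ are bounded in $L^2(0,T;L^6)$. By H\"older's inequality,
\[
\int_\Omega p^2(|\varphi|+|\psi|)\le C\|p\|_2\|p\|_6\big(\|\varphi\|_6+\|\psi\|_6\big),\qquad\int_\Omega|w|^3|\varphi|\le\|w\|_2\|w\|_6^2\|\varphi\|_6 .
\]
By \eqref{H1bound}, $\|w\|_6\le C$. By \eqref{e1} and \eqref{e2}, the time integrals of both expressions are then at most $C|\om|^{5/6+1/2}$. This bounds the last term of \eqref{id}. It also gives
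\[
\int_0^T\!\!\int_\om|f^\om-f||\varphi|\le C|\om|^{1/2}\int_0^T\|p\|_2\|\varphi\|_{L^\infty(\om)}+C\int_Q|w|^3|\varphi|\le C|\om|^{4/3}.
\]
It remains to treat $DU^\om=DU+D(R(DU))+DZ$. By \eqref{e1},
\[
\Big|\int_0^T\!\!\int_\om\ts DZ\cdot D\Phi\Big|\le C|\om|^{1/2}\|Z\|_{L^2(0,T;V)}\le C|\om|^{4/3}.
\]
Finally, we apply Proposition \ref{local} with $P=DU(t)$ and $G=D\Phi(t)$, and integrate in time using (H3). This replaces $DU+D(R(DU))$ by $M_\om DU$, with an error of at most $C|\om|^{4/3}$.
\end{proof}

\begin{remark}
Let $|\om_n|\to0$. Along a subsequence, $\chi_{\om_n}/|\om_n|$ and $\chi_{\om_n}M_{\om_n}/|\om_n|$ converge weakly$^*$ to measures $\mu$ and $\mathcal M\mu$ on $\overline\Omega$. In the setting of \cite{S}, the columns of $M_\om$ are the gradients of the auxiliary functions $v_\varepsilon^{(j)}$ used there. Dividing \eqref{formula} by $|\om_n|$ and passing to the limit, we recover \cite[Theorem 5.1]{S}.

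Moreover, Propositions \ref{corr} and \ref{energy} show that $W_m$ is $O(|\om|^{5/6})$ in $L^2(\Omega_m\times(0,T))$. By \eqref{e2} and the multiplicative trace inequality, $\|W_m\|^2_{L^2(\partial\Omega_m\times(0,T))}\le C|\om|^{4/3}$. Hence the topological expansion of a quadratic boundary misfit also has remainder $O(|\om|^{4/3})$, whenever its adjoint state has bounded norm $\|\Phi\|_\om$.
\end{remark}

\subsection{The next term and the optimality of the exponent}

\begin{proposition}\label{second}
Assume (H1)--(H3), with no recovery variable. Fix an adjoint state with $\varphi\in L^\infty(Q)$ and $D\Phi\in W^{1,1}(0,T;L^\infty(\Omega))$, and set $\xi=\pi R(D\Phi)$. Then, uniformly in $\om$,
\[
\int_0^T\langle\ell,W\rangle=\int_0^T\!\!\int_\om\Big(\ts\big(DU+D(R(DU))\big)\cdot D\Phi+f(u)(\varphi+\xi)+f'(u)\,r\varphi\Big)+O(|\om|^{5/3}).
\]
\end{proposition}

\begin{proof}
We start again from \eqref{id}. Since $\|w\|_3^3\le\|w\|_2^{3/2}\|w\|_6^{3/2}$, Proposition \ref{energy} gives $\int_Q|N_f|\le C|\om|^{5/3}$. Also,
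\[
f^\om=f(u)+f'(u)r+f'(u)z+N_f,\qquad\int_0^T\!\!\int_\om|z|\le|\om|^{5/6}\int_0^T\|z\|_6\le C|\om|^{5/3}.
\]
By \eqref{R}, and by \eqref{Zeq} with $\Theta=R(D\Phi)$,
\[
\int_\om\ts DZ\cdot D\Phi=a_\om\big(Z,R(D\Phi)\big)=\int_\om f(u)\xi-(\partial_tw,\xi)-\big(\chi_{\Omega\setminus\om}(f^\om-f),\xi\big).
\]
By Proposition \ref{corr}, $\xi$ is $O(|\om|^{5/6})$ in $W^{1,1}(0,T;L^2)$ and $O(|\om|^{1/2})$ in $L^\infty(0,T;L^6)$. An integration by parts in time and \eqref{e1} give $\int_0^T(\partial_tw,\xi)=O(|\om|^{5/3})$. The last term is bounded by $C\|w\|_2(\|\xi\|_2+\|w\|_6^2\|\xi\|_6)$, whose time integral is also $O(|\om|^{5/3})$.
\end{proof}

\begin{theorem}\label{sharp}
Consider the model of \cite{S}, with constant $u_0\in(u_1,u_2)$, and let $x_0\in\Omega$. There are a smooth adjoint state $\Phi$, a union $B$ of two disjoint balls, and a constant $\kappa>0$ such that, for $\om=x_0+\varepsilon B$ and $\varepsilon\to0$,
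\[
\int_0^T\!\!\int_{\partial\Omega}k_0\frac{\partial\Phi}{\partial n}(u^\om-u)-\int_0^T\!\!\int_\om f(u)\Phi=\big(\kappa+o(1)\big)|\om|^{4/3}.
\]
In this example $\nabla u=0$. Hence the exponent $4/3$ in \eqref{formula} cannot be increased, even if $M_\om$ is replaced by another tensor field.
\end{theorem}

\begin{proof}
The background solution $u=u(t)$ stays in $(u_1,u_2)$, so $f(u)>0$. Choose $x_*\notin\overline\Omega$ and set
\[
\Phi(x,t)=\exp\Big(\int_0^tf'(u)\Big)(T-t)^{-3/2}\exp\Big(-\frac{|x-x_*|^2}{4k_0(T-t)}\Big).
\]
This is an adjoint state, smooth on $\overline Q$. Moreover $\nabla\Phi(x_0,t)=b(t)e$, where $b>0$ on $(0,T)$ and $e$ is the unit vector in the direction of $x_*-x_0$. By Proposition \ref{second}, the left-hand side of the claimed identity equals
\[
\int_0^Tf(u)\int_\om R(\nabla\Phi)+O(\varepsilon^5).
\]
Let $\tilde k=k_0-k_1$ and $k_B=k_0-\tilde k\chi_B$. Let $v_B\in\dot H^1:=\{v\in L^6(\R^3):\nabla v\in L^2\}$ solve
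\[
\int_{\R^3}k_B\nabla v_B\cdot\nabla\phi=\tilde k\int_Be\cdot\nabla\phi\qquad\forall\,\phi\in\dot H^1 .
\]
By Proposition \ref{corr}, the functions $x\mapsto\varepsilon^{-1}R(\nabla\Phi(t))(x_0+\varepsilon x)$ are bounded in $L^6$, and their gradients in $L^2$, uniformly in $t$ and $\varepsilon$. Passing to the limit in their equation, we see that they converge weakly in $H^1_{\rm loc}$ to $b(t)v_B$. Thus
\[
\varepsilon^{-4}\int_0^Tf(u)\int_\om R(\nabla\Phi)\to\int_0^Tf(u)\,b\,dt\ \int_Bv_B ,
\]
and it suffices to find $B$ with $\int_Bv_B>0$.

Take $B=B_1\cup B'$, where $B_1$ is the unit ball and $B'$ is the ball with center $2e$ and small radius $s$. Put $\beta=\tilde k/(2k_0+k_1)$. The function $v_1:=v_{B_1}$ equals $\beta\,e\cdot x$ in $B_1$ and $\beta\,e\cdot x/|x|^3$ outside. In particular,
\[
\int_{B_1}v_1=0,\qquad v_1(2e)=\frac\beta4,\qquad e+\nabla v_1(2e)=\Big(1-\frac\beta4\Big)e .
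\]
The difference $\rho=v_B-v_1$ satisfies $\int k_B\nabla\rho\cdot\nabla\phi=\tilde k\int_{B'}(e+\nabla v_1)\cdot\nabla\phi$. By the same scaling argument, $s^{-1}\rho(2e+sx)$ converges weakly in $\dot H^1$ to $(1-\beta/4)v_1$ as $s\to0$. So $\int_{B'}\rho=O(s^4)$, and the mean of $\nabla\rho$ over $B'$ tends to $\beta(1-\beta/4)e$.

Let $q\in\dot H^1$ solve $-\dv(k_{B_1}\nabla q)=\chi_{B_1}$. Outside $B_1$ we have $q=1/(3k_0|x|)$, so $\nabla q(2e)=-e/(12k_0)$. Using $\tilde k(1+\beta)=3k_0\beta$, we find
\[
\int_{B_1}\rho=\int k_{B_1}\nabla q\cdot\nabla\rho=\tilde k\int_{B'}(e+\nabla v_1+\nabla\rho)\cdot\nabla q=|B'|\Big(-\frac\beta4\Big(1-\frac\beta4\Big)+o(1)\Big).
\]
Adding $\int_{B'}v_1=|B'|\beta/4$ and $\int_{B'}\rho$, we obtain $\int_Bv_B=|B'|(\beta^2/16+o(1))$. This is positive for small $s$.
\end{proof}

\section{A size estimate}

Theorem \ref{main} does not exclude cancellations in the leading term. We now show that an ischemia cannot hide in this way when the tissue around it starts from rest. In this section we consider case (M) under (H1), with $I=0$, no recovery variable, and $f$ given by \eqref{cubic}. We assume that $\sigma_1\le\sigma_0$ and that
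\[
u_0\in C^{2+\alpha}(\overline\Omega),\qquad\sigma_0\nabla u_0\cdot n=0\ \text{ on }\partial\Omega,\qquad u_1\le u_0\le u_3,\qquad u_0\not\equiv u_1 .
\]

\begin{theorem}\label{size}
Let $K\subset\overline\Omega$ be a compact set such that $\Omega\setminus K$ is connected and $u_0=u_1$ in a neighborhood of $K$. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, with $\overline\Gamma\cap K=\emptyset$, and let $T>0$. There is a constant $C$ such that, for every measurable set $\om\subset K\cap\Omega$,
\[
C^{-1}|\om|\le\|u^\om-u\|_{L^2(\Gamma\times(0,T))}\le C|\om| .
\]
\end{theorem}

The set $K$ may meet $\partial\Omega$, and $\om$ may be large. Subendocardial and transmural ischemias are thus included.

After a translation we may take $u_1=0$. Then $c_0:=f'(0)>0$. Testing with truncations gives $0\le u,u^\om\le u_3$, and $u$ is a classical solution, as in \cite[Theorem 3.1]{S}. Put
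\[
L=\max_{[0,u_3]}|f'|,\qquad q=\frac{f(u^\om)-f(u)}{w}\quad(q=0\text{ where }w=0),
\]
so that $|q|\le L$. Let $\cL=-\dv(\sigma_0\nabla)$, with the homogeneous conormal boundary condition. Fix $\zeta\in C_c^\infty(\R^3)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$, such that $O=\overline\Omega\cap\supp\zeta$ does not meet $\supp u_0$. Set $\Omega'=\Omega\cap\{\nabla\zeta\ne0\}$.

We use three standard facts, all valid up to $\partial\Omega$ under the homogeneous conormal condition \cite{GS,LSU,Li}. Let $C_\rho(x,t)=(B_\rho(x)\cap\Omega)\times(t-\rho^2,t)$, with $\rho$ small.
\begin{itemize}
\item[(F1)] For $t\le T$, the Neumann heat kernel of $\sigma_\om$ lies between
\[
C^{-1}t^{-3/2}e^{-C|x-x'|^2/t}\qquad\text{and}\qquad Ct^{-3/2}e^{-|x-x'|^2/(Ct)} .
\]
\item[(F2)] Let $v\ge0$ solve $\partial_tv+\cL v+bv=0$, with $|b|\le L$, in $(B_{\rho_0}(x)\cap\Omega)\times(t-2\rho^2,t+3\rho^2)$, where $\rho_0\gg\rho$. Then $\sup_{C_\rho(x,t)}v\le Cv(x,s)$ for $s\in[t+\rho^2,t+2\rho^2]$.
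\item[(F3)] If $\partial_tv+\cL v+bv=F$ in $C_\rho(x,t)$, with $|b|\le L$, then
\[
|\nabla v(x,t)|\le C\big(\rho^{-1}\sup|v|+\rho\sup|F|\big),
\]
where the suprema are taken over that cylinder.
\end{itemize}
Since $|f(s)|\le Ls$ on $[0,u_3]$, comparison and (F1) give
\begin{equation}\label{gauss}
u\ge ce^{-C/t}\quad\text{in }\overline\Omega\times(0,T],\qquad u+u^\om\le Ce^{-c/t}\quad\text{in }O\times(0,T].
\end{equation}

For a large parameter $\tau$ we define
\[
\theta(t)=e^{-\tau t}-e^{-\tau T},\qquad\hat v(x)=\int_0^T\theta(t)v(x,t)\,dt,
\]
\[
X=\int_\om\hat u^2,\qquad Y(x)=\int_0^Te^{-\tau t}|w(x,t)|\,dt .
\]
Note that $|\hat w|\le Y$, and that
\begin{equation}\label{lap}
\widehat{\partial_tv}=\tau\hat v-\theta(0)v(0)+\tau e^{-\tau T}\int_0^Tv\,dt .
\end{equation}
Until $\tau$ is fixed, constants are also independent of $\tau$. Integrating the first inequality in \eqref{gauss} over $\tau^{-1/2}<t<2\tau^{-1/2}$, we get, for large $\tau$,
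\begin{equation}\label{low}
\hat u\ge e^{-C\sqrt\tau}\qquad\text{in }\overline\Omega .
\end{equation}
The weight $\hat u$ varies exponentially over $K$. The point of the next proposition is that $w$ can nevertheless be compared with $X$ at the cost of only a power of $\tau$.

\begin{proposition}\label{weighted}
For all large $\tau$ and all measurable $\om\subset K\cap\Omega$,
\begin{equation}\label{wt}
\int_\Omega\big(Y^2+\hat uY\big)\le C\tau^3X .
\end{equation}
In particular, $\|w\|_{L^1(Q)}\le C|\om|$.
\end{proposition}

\begin{proof}
Let $\rho=\tau^{-1/2}$. Near $K$ we may extend $u$ by zero to negative times, and it remains a solution. We claim that
\[
e^{-\tau t}\sup_{C_\rho(x,t)}u\le C\tau\,\hat u(x),\qquad x\in K,\quad0\le t\le T .
\]
For $t\le T/2$, multiply the inequality in (F2) by $\theta(s)\ge ce^{-\tau t}$ and integrate in $s$. For $t>T/2$, use \eqref{low}. From the claim and (F3) we deduce, for $x\in K$ and $x'\in B_\rho(x)\cap\Omega$,
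\begin{equation}\label{pt}
e^{-\tau t}\big(u+|\nabla u|\big)(x,t)\le C\tau^{3/2}\hat u(x),\qquad\hat u(x')\le C\tau\,\hat u(x).
\end{equation}

The function $w$ satisfies $w(0)=0$ and
\[
(\partial_tw,\phi)+a_\om(w,\phi)+(\chi_{\Omega\setminus\om}qw,\phi)=\int_\om\big(\ts\nabla u\cdot\nabla\phi+f(u)\phi\big).
\]
Take $\phi=e^{-2\tau t}w$, with $\tau\ge L+2$. By \eqref{pt},
\begin{equation}\label{we}
\int_0^Te^{-2\tau t}\|w\|^2_{H^1(\Omega)}\le C\int_0^T\!\!\int_\om e^{-2\tau t}\big(|\nabla u|^2+u^2\big)\le C\tau^3X .
\end{equation}
This bounds $\int_\Omega Y^2$.

For the other term we argue by duality. Let $\phi$ solve
\[
-\partial_t\phi+\cL\phi+q\phi=e^{-\tau t}\hat u\operatorname{sign}w\quad\text{in }Q,\qquad\phi(T)=0 .
\]
By \eqref{lap} and \eqref{low},
\[
\tau\hat u+\cL\hat u=\theta(0)u_0-\widehat{f(u)}-\tau e^{-\tau T}\int_0^Tu\,dt\ge-(L+1)\hat u .
\]
Hence $e^{(2L+2)(T-t)}e^{-\tau t}\hat u$ is a supersolution for both $\phi$ and $-\phi$, and $|\phi|\le Ce^{-\tau t}\hat u$ in $Q$. Extend $\phi$ by zero for $t>T$, and apply (F3) with time reversed. By the second inequality in \eqref{pt},
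\[
|\phi|+|\nabla\phi|\le C\tau^{3/2}e^{-\tau t}\hat u\qquad\text{on }K\times(0,T).
\]
We now write the equation for $w$ with the background conductivity and test it with $\phi$. This gives
\[
\int_\Omega\hat uY=\int_0^T\!\!\int_\om\big(\ts\nabla u^\om\cdot\nabla\phi+f(u^\om)\phi\big)\le C\tau^{3/2}X^{1/2}\Big(\int_0^T\!\!\int_\om e^{-2\tau t}\big(|\nabla u^\om|^2+|u^\om|^2\big)\Big)^{1/2}.
\]
Since $u^\om=u+w$, the last integral is at most $C\tau^3X$ by \eqref{we}. This proves \eqref{wt}. The $L^1$ bound follows by fixing one admissible value of $\tau$.
\end{proof}

\begin{proposition}\label{collar}
For all measurable $\om\subset K\cap\Omega$, we have $|\om|\le C\|w\|_{L^2(0,T;H^1(\Omega'))}$.
\end{proposition}

\begin{proof}
Define the symmetric forms
\[
b_0(v,\phi)=\int_\Omega\big(\sigma_0\nabla v\cdot\nabla\phi+(\tau+c_0)v\phi\big),\qquad d(v,\phi)=\int_\om\big(\ts\nabla v\cdot\nabla\phi+c_0v\phi\big),
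\]
and $b_\om=b_0-d$. Put $\nu(s)=c_0s-f(s)$, so that $|\nu(s)|\le Cs^2$ and $|\nu'(s)|\le Cs$ on $[0,u_3]$. If $\phi\in H^1(\Omega)$ vanishes outside $O$, then $u_0\phi=0$, and \eqref{lap} gives
\begin{equation}\label{tr}
b_0(\hat u,\phi)=(N,\phi),\qquad b_\om(\hat w,\phi)=d(\hat u,\phi)+(E,\phi),
\end{equation}
where
\begin{align*}
N&=\widehat{\nu(u)}-\tau e^{-\tau T}\int_0^Tu\,dt,\\
E&=-\chi_\om\widehat{\nu(u)}+\chi_{\Omega\setminus\om}\int_0^T\theta\,\big(\nu(u^\om)-\nu(u)\big)dt-\tau e^{-\tau T}\int_0^Tw\,dt .
\end{align*}
Use $\phi=\zeta\hat w$ in both equations of \eqref{tr}, and $\phi=\zeta\hat u$ in the second. Since $\zeta=1$ near $K$, we obtain the monotonicity identity
\[
d(\hat u,\hat u)+b_\om(\hat w,\zeta\hat w)=\big[b_0(\hat w,\zeta\hat u)-b_0(\hat u,\zeta\hat w)\big]+(N,\zeta\hat w)+\big(E,\zeta(\hat w-\hat u)\big).
\]
The bracket equals $\int\sigma_0\nabla\zeta\cdot(\hat u\nabla\hat w-\hat w\nabla\hat u)$. On the left,
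\[
d(\hat u,\hat u)\ge c_0X,\qquad b_\om(\hat w,\zeta\hat w)\ge\int\hat w\,\sigma_0\nabla\hat w\cdot\nabla\zeta .
\]
The functions $\hat u$, $\nabla\hat u$ and $\hat w$ are bounded. Therefore
\begin{equation}\label{mono}
c_0X\le C\|\hat w\|_{H^1(\Omega')}+\int_O\Big(|N|\,Y+|E|\,(Y+\hat u)\Big).
\end{equation}

We show that the last integral can be absorbed. Set $\delta=e^{-c\tau^{1/4}}$, with $c$ as in \eqref{gauss}, and $\gamma=e^{-\tau^{3/4}}$. For large $\tau$ we have $\tau e^{-\tau T}\le\gamma$ and, by \eqref{low}, $\gamma\le\delta\hat u^2\le\delta\hat u$ in $\overline\Omega$. For $t\le\tau^{-1/4}$, \eqref{gauss} gives $u+u^\om\le C\delta$ in $O$. For $t>\tau^{-1/4}$, we have $\theta\le\gamma$. Splitting the time integrals accordingly, we find that in $O$
\[
|N|\le C\delta\hat u,\qquad|E|\le C\delta\big(\chi_\om\hat u+Y\big)+C\gamma\int_0^T|w|\,dt .
\]
By Proposition \ref{weighted}, the integral in \eqref{mono} is at most
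\[
C\delta\Big(X+\int_\Omega(Y^2+\hat uY)\Big)+C\gamma\|w\|_{L^1(Q)}\le C\delta\tau^3X+C\gamma|\om|\le C\delta\tau^3X .
\]
Since $\delta\tau^3\to0$, we can fix $\tau$, independently of $\om$, so that this is at most $c_0X/2$. The claim then follows from \eqref{mono} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
We may assume $|\om|>0$. By Proposition \ref{weighted}, the function $v=w/|\om|$ is bounded in $L^1(Q)$. In $(\Omega\setminus K)\times(0,T)$ it solves $\partial_tv+\cL v+qv=0$, with zero initial value and with zero conormal derivative on $\partial\Omega\setminus K$. Let $K'\subset\overline\Omega\setminus K$ be compact. Local boundedness and local $L^p$ estimates \cite{LSU,Li} bound $v$ in $W_p^{2,1}$ on a neighborhood of $K'\times(0,T)$ in $Q$, for every $p<\infty$ and uniformly in $\om$. Taking $K'=\overline\Gamma$ proves the upper bound.

Suppose that the lower bound fails. Then there are sets $\om_n$ such that $v_n=w_n/|\om_n|$ tends to $0$ in $L^2(\Gamma\times(0,T))$. Along a subsequence, $q_n$ converges weakly$^*$ to some $q$ with $|q|\le L$. Also, $v_n$ and $\nabla v_n$ converge uniformly on each set $K'\times[0,T]$. The limit $v$ solves $\partial_tv+\cL v+qv=0$ in $(\Omega\setminus K)\times(0,T)$ and has zero Cauchy data on $\Gamma\times(0,T)$.

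We now use unique continuation \cite{SS}: for a $C^1$ elliptic principal part and a bounded potential, a solution in a cylinder with connected base vanishes identically if it vanishes in a subcylinder with open base. Extend $v$ by zero across a piece of $\Gamma$. Since $\Omega\setminus K$ is connected, it follows that $v=0$. As $\overline{\Omega'}\cap K=\emptyset$, we get $\|v_n\|_{L^2(0,T;H^1(\Omega'))}\to0$. This contradicts Proposition \ref{collar}.
\end{proof}

\begin{remark}
The lower bound is false for general initial data. In the model of \cite{S}, let $\Omega$ be a ball centered at $0$, let $u_2=(u_1+u_3)/2$, and let $u_0-u_2$ be odd in $x_1$ and odd in $x_2$. Then $\nabla u(0,t)=0$ and $f(u(0,t))=0$ for all $t$. For $\om=B_\varepsilon(0)$, Theorem \ref{main} and Proposition \ref{adjreg}(i) give $\|u^\om-u\|_{L^2(\partial\Omega\times(0,T))}\le C|\om|^{4/3}$.

It is also false for body surface data in case (B). Let $\Omega$ and $\Omega_2$ be concentric balls, with radial isotropic conductivities and radial data. If $\om$ is rotationally symmetric, then $U^\om$ is radial by uniqueness. All potential differences on $\partial\Omega_2$ then vanish, whatever the volume of $\om$.
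\end{remark}

\section{Conclusions and perspectives}

The asymptotic formula for small ischemias holds with an optimal remainder, for sets of any shape and position, and for body surface measurements in the heart--torso model. For the monodomain equation started from rest near the ischemic zone, one boundary measurement determines the volume of the ischemia up to a multiplicative constant.

Several questions are not settled here. Our constants depend on the ellipticity bounds of $\sigma_1$, and it would be interesting to obtain sharp remainders in the high contrast regime of \cite{CO}. The lower bound in Theorem \ref{size} is obtained by compactness, so its constant is not explicit. Its proof relies on positivity, and we have not extended it to systems with recovery variables. Finally, for body surface data a size estimate would need a condition excluding silent configurations such as the radial one above.

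\section{Appendix - Proofs of Propositions \ref{reg} and \ref{adjreg}}

\begin{proof}[Proof of Proposition \ref{reg}]
(i) Only the time derivative of $\nabla u$ needs attention. The functions $\partial_tu(0)$ and $\partial_t[f(u,y)]$ are bounded, and
\[
\partial_tu(t)=e^{-t\cA}\partial_tu(0)-\int_0^te^{-(t-s)\cA}\partial_s[f(u,y)]\,ds .
\]
The maximum principle and (F3) give $\|\nabla e^{-t\cA}v\|_\infty\le Ct^{-1/2}\|v\|_\infty$. Hence $\|\nabla\partial_tu(t)\|_\infty\le Ct^{-1/2}$, which is integrable.

(ii) If $v\in D(\cA)$, the two components of $E_\emptyset v$ solve elliptic problems with right-hand sides $\cA v$ and $-\chi_\Omega\cA v$. So \eqref{ell} gives
\begin{equation}\label{ell2}
\|D(E_\emptyset v)\|_{H^{j+1}(\Omega)}\le C\big(\|\cA v\|_{H^j(\Omega)}+\|v\|_{H^1(\Omega)}\big),\qquad j=0,1,2 .
\end{equation}
In particular $D(\cA)\subset H^2(\Omega)$. Also, $D(\cA^{1/2})=H^1(\Omega)$.

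Since $u_0\in D(\cA)$, the pair $(u,y)$ is Lipschitz in time with values in $L^2$ \cite[Chapter III]{Br}. The energy inequality for difference quotients in time then gives $\partial_tu\in L^2(0,T;H^1)$. By \eqref{H1bound}, $f(u,y)\in L^\infty(0,T;L^2)$. The equation now shows that $\cA u\in L^\infty(0,T;L^2)$, so $u\in L^\infty(0,T;H^2)\subset L^\infty(Q)$.

Differentiate the equation for $y$ in space. Gronwall's lemma gives first $\nabla y\in L^\infty(0,T;L^6)$, and then $y,\partial_ty\in L^\infty(0,T;H^2)$. Elements of $H^2(\Omega)$ are multipliers of $H^1(\Omega)$. Hence $F=I-f(u,y)$ satisfies
\[
F\in L^\infty(0,T;H^2),\qquad\partial_tF\in L^2(0,T;H^1).
\]
The function $v=\partial_tu$ solves $\partial_tv+\cA v=\partial_tF$, with $v(0)\in D(\cA)$ by assumption. By the spectral theorem,
\[
v\in C([0,T];D(\cA))\cap L^2(0,T;D(\cA^{3/2})).
\]
Thus $\cA u=F-v\in L^\infty(0,T;H^2)$ and $\cA v\in L^2(0,T;H^1)$. By \eqref{ell2}, $DU\in L^\infty(0,T;H^3)$ and $\partial_tDU\in L^2(0,T;H^2)$. Sobolev's embedding gives (H3).
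\end{proof}

\begin{proof}[Proof of Proposition \ref{adjreg}]
Write $\Phi=E_\emptyset\varphi+\Phi^*$, where $\Phi^*(t)\in\ker\pi$ solves $a_0(\Phi^*,\Theta)=\langle\ell,\Theta\rangle$ for all $\Theta\in\ker\pi$. The first equation in \eqref{adj} becomes
\[
-\partial_t\varphi+\cA\varphi+f_u\varphi+g_u\cdot\psi=\ell\circ E_\emptyset\qquad\text{in }H^1(\Omega)' .
\]
The coefficients are bounded. The linear variational theory gives a unique solution, with $\|\Phi\|_{L^2(0,T;V)}\le C\|h\|_{L^2}$.

(i) Here $\varphi$ solves a scalar parabolic equation with conormal datum $h$, and its lower order terms are bounded pointwise by $C|\varphi|+C\int_t^T|\varphi|$. We apply the $W_p^{2,1}$ estimates of \cite[Chapter IV]{LSU} finitely many times with increasing $p$, until $p>5$. Their global form gives the first bound, and their local form gives the second.

(ii) By the proof of Proposition \ref{reg}(ii), the coefficients $f_u,f_y,g_u,g_y$ belong to $L^\infty(0,T;H^2)$ and are Lipschitz in time with values in $L^\infty(\Omega)$. Extend $\varphi,\psi,h$ by zero for $t>T$, and keep the coefficients constant there. Since $h(T)=0$, the energy inequality for difference quotients in time gives
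\[
\|\varphi\|_{H^1(0,T;H^1)}\le C\|h\|_{H^1(0,T;L^2(\partial\Omega_2))}.
\]
The equation for $\psi$ gives the same bound for $\psi$ in $L^\infty(0,T;H^1)$. It follows that $F=\partial_t\varphi-f_u\varphi-g_u\cdot\psi$ obeys this bound in $L^2(0,T;H^1)$. The components $\Phi_1$ and $\Phi_2$ solve elliptic problems with right-hand sides $F$ and $-\chi_\Omega F$, and $h$ enters only on $\partial\Omega_2$. By \eqref{ell} with $j=1$, $D\Phi$ and $\varphi$ are bounded in $L^2(0,T;H^2(\Omega))$, hence in $L^2(0,T;L^\infty(\Omega))$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ARS} G. Alessandrini, E. Rosset, J.K. Seo, Optimal size estimates for the inverse conductivity problem with one measurement, Proc. Amer. Math. Soc. 128 (2000), 53--64.
\bibitem{AK} H. Ammari, H. Kang, High-order terms in the asymptotic expansions of the steady-state voltage potentials in the presence of conductivity inhomogeneities of small diameter, SIAM J. Math. Anal. 34 (2003).
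\bibitem{ABFPV} A. Aspri, E. Beretta, E. Francini, D. Pierotti, S. Vessella, On an inverse problem with applications in cardiac electrophysiology, arXiv:2407.08863.
\bibitem{S} E. Beretta, C. Cavaterra, M.C. Cerutti, A. Manzoni, L. Ratti, On the inverse problem of detecting cardiac ischemias: theoretical analysis and numerical reconstruction, arXiv:1701.07809. Published under another title in Inverse Problems 33 (2017), 105008. Numbering refers to the preprint.
\bibitem{BCR} E. Beretta, C. Cavaterra, L. Ratti, On the determination of ischemic regions in the monodomain model of cardiac electrophysiology from boundary measurements, Nonlinearity 33 (2020), 5659--5685.
\bibitem{BCMP} E. Beretta, M.C. Cerutti, A. Manzoni, D. Pierotti, On a semilinear elliptic boundary value problem arising in cardiac electrophysiology, arXiv:1412.7395.
\bibitem{BFGZ} M. Boulakia, M.A. Fern\'andez, J.-F. Gerbeau, N. Zemzemi, A coupled system of PDEs and ODEs arising in electrocardiograms modeling, Appl. Math. Res. Express (2008).
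\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CO} Y. Capdeboscq, S.C.Y. Ong, Extending representation formulae for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities, arXiv:2103.09644.
\bibitem{CV} Y. Capdeboscq, M.S. Vogelius, A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction, M2AN 37 (2003), 159--173.
\bibitem{CFS} P. Colli Franzone, G. Savar\'e, Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level, in \emph{Evolution Equations, Semigroups and Functional Analysis}, Birkh\"auser, 2002, 49--78.
\bibitem{GS} P. Gyrya, L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).
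\bibitem{Ik} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval, Inverse Problems 26 (2010), 055010.
\bibitem{IK} M. Ikehata, M. Kawashita, On reconstruction of inclusions in a heat conductive body from dynamical boundary data over a finite time interval, arXiv:1003.0947.
\bibitem{KSS} H. Kang, J.K. Seo, D. Sheen, The inverse conductivity problem with one measurement: stability and estimation of size, SIAM J. Math. Anal. 28 (1997), 1389--1405.
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem{Li} G.M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{SS} J.-C. Saut, B. Scheurer, Unique continuation for some evolution equations, J. Differential Equations 66 (1987), 118--139.
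\bibitem{Th} Article on size estimates for an inclusion from heat flux and temperature data, Applicable Analysis (2009), doi:10.1080/00036810903042133.
\end{thebibliography}

\end{document}
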